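\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\title{Asymptotically autonomous scalar field equations\\ without nontrivial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\Delta u+u=b(t)|u|^{p-1}u$ on the line and on cylinders $\R\times\omega$, where $b(t)\to1$ as $t\to\pm\infty$. We show that this convergence does not guarantee the existence of a solution. If $\kappa^2$ is the bottom of the spectrum of $-\Delta+1$, there is a smooth $b\ge0$ with $1-b=O(e^{-2\kappa|t|})$ for which the only solution, of any sign and any energy, is zero. One can have $\inf b>0$ and still exclude all positive solutions, and on the line all nontrivial ones. Under the usual uniqueness assumption on the limit problem, which holds on the line, $O$ cannot be replaced by $o$. We also obtain superquadratic Hamiltonian systems without homoclinic orbits, and curvature functions on $S^n$ which pass the Kazdan--Warner test but do not admit even a sign changing solution.
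\end{abstract}

\section{Introduction and statement of the main results}

The subject of this paper is the solvability of
\begin{equation}\label{P}
-\Delta u+u=b\,|u|^{p-1}u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
where $\Omega=\R\times\omega\subseteq\R^N$, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. The section $\omega$ is a point (so that $\Omega=\R$), a smooth bounded domain of $\R^{N-1}$, or the whole of $\R^{N-1}$. We write $x=(t,y)\in\R\times\omega$. We put $\kappa=\sqrt{1+\lambda_1}$ if $\omega$ is a bounded domain with first Dirichlet eigenvalue $\lambda_1$, and $\kappa=1$ in the other cases.

Problem \eqref{P} is variational, but translations in $t$ destroy the Palais--Smale condition. Esteban and Lions \cite{EL} showed that there is no nontrivial solution when $b$ is strictly monotone in $t$. Such a coefficient has different limits at the two ends. The natural question is therefore the following: \emph{does \eqref{P} always have a nontrivial solution when $b$ tends to one and the same positive constant at infinity?} We normalize this constant to $1$.

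If $b\ge1$, concentration--compactness provides a ground state \cite{L}. If $b\le 1$ and $b\not\equiv1$ there is no ground state, and the known results need further assumptions. In $\R^N$, Bahri and Li \cite{BLi} found a positive solution when $b\ge1-Ce^{-(2+\delta)|x|}$, and Bahri and Lions \cite{BL} weakened the exponential rate for $N\ge2$. For potentials with a prescribed algebraic tail in dimension $N\ge2$ we refer to the recent work of Zhang \cite{Z}. On the line the question concerns homoclinic orbits. These exist for periodic and almost periodic positive coefficients \cite{R,STT}, while the asymptotically constant case was studied by Spradlin \cite{S1,S2} under restrictions on the oscillation of $b$ or on its rate of convergence.

The closest negative result comes from geometry. Bianchi and Egnell \cite{BE} constructed positive radial functions $K$ with $K(0)=K(\infty)$ for which $-\Delta u=Ku^{(n+2)/(n-2)}$ has no positive radial solution in $\R^n$, and Bianchi \cite{Bi} extended this to all positive solutions by proving their symmetry. In Emden--Fowler variables, \cite{BE} rules out \emph{positive} solutions of \eqref{P} for $N=1$ and $p=\frac{n+2}{n-2}$. The use of a coefficient with a deep valley, and the threshold for the rate in that case, are due to them. One should also mention the nonexistence of solutions on the line in the presence of a strong repulsive Dirac potential \cite{FJ}, which however changes the linear part of the equation.

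These arguments rest on a reduction to a scalar ordinary differential equation. As far as we know, no coefficient with $b\to1$ was known to exclude solutions of every sign, or to exclude positive solutions in a Dirichlet cylinder. We provide such coefficients for every $\omega$ and $p$.

\begin{teo}\label{T}
Let $\Omega$ and $p$ be as above. There is an even function $b=b(t)\in C^\infty(\R)$ with
\begin{equation}\label{rate}
0\le b<1,\qquad 1-b(t)\le Ce^{-2\kappa|t|},
\end{equation}
for which $u=0$ is the only solution of \eqref{P}. There is also such a function with $\inf b>0$ for which \eqref{P} has no positive solution and, if $N=1$, no nontrivial solution.
\end{teo}

This answers the question in the negative for all cylinders with bounded section, the line included. When $\omega=\R^{N-1}$ our coefficient tends to $1$ only as $|t|\to\infty$. The case of $\R^N$, $N\ge2$, with $b(x)\to1$ in all directions is \emph{not} settled here; see Remark \ref{Ropen}.

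The examples are explicit and their tails can be chosen with much freedom. We call \emph{profile} a function $\gamma\in C^\infty(\R)$, with bounded derivative, which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and satisfies, for some $c_0>0$,
\begin{equation}\label{gamma}
\lim_{s\to\infty}\gamma(s)=1,\qquad \gamma'(s)\ge c_0e^{-2\kappa s}\gamma(s)\quad\forall s>0 .
\end{equation}
Examples are given, for $s>0$, by
\begin{equation}\label{ex}
\gamma_a(s)=\exp\Big(-\frac1{e^{as}-1}\Big),\qquad 0<a\le2\kappa,
\end{equation}
and by $\exp(-s^{-\alpha})$, $\alpha>0$. For $L\ge3$ and $0\le\e\le\frac12$ we set
\begin{equation}\label{b}
b_{L,\e}(t)=\frac\e2\big(1+\gamma(|t|-L+2)\big)+(1-\e)\,\gamma(|t|-L-1).
\end{equation}

\begin{prop}\label{Pmain}
For every profile there is $L_0$ such that the following holds for all $L\ge L_0$.
\begin{itemize}
\item[i)] Problem \eqref{P} with $b=b_{L,0}$ has only the trivial solution.
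\item[ii)] There is $\e_L>0$ such that, for $0<\e\le\e_L$, problem \eqref{P} with $b=b_{L,\e}$ has no positive solution and, if $N=1$, no nontrivial solution.
\end{itemize}
\end{prop}

On the line, the phenomenon depends neither on the form of the nonlinearity nor on the number of components.

\begin{teo}\label{TH}
Let $W\in C^1(\R^d)$ satisfy $W(0)=0<W(\xi)$ for $\xi\ne0$, $|\nabla W(\xi)|=O(|\xi|^p)$ as $\xi\to0$ for some $p>1$, and $W(\xi)/|\xi|^2\to\infty$ as $|\xi|\to\infty$. Let $\gamma$ be a profile with $\kappa=1$. If $L$ is large, and $\e>0$ is small depending on $L$, the system
\begin{equation}\label{H}
-u''+u=b_{L,\e}(t)\nabla W(u)
\end{equation}
has no nontrivial solution with $u(t),u'(t)\to0$ as $|t|\to\infty$.
\end{teo}

The rate in \eqref{rate} is the exact threshold. The next statement follows from the method of Bahri and Li, and we include it to show this.

\begin{prop}\label{Pex}
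Let $\omega$ be a point or a bounded domain. Assume that all positive solutions of \eqref{P} with $b\equiv1$ have the same energy, as is the case for $N=1$. If $b\in L^\infty(\R)$, $b\ge0$, $b(t)\to1$ and $(1-b(t))^+=o(e^{-2\kappa|t|})$ as $|t|\to\infty$, then \eqref{P} has a positive solution.
\end{prop}

The proof of Proposition \ref{Pmain} i) uses neither the sign of $u$ nor subcriticality, so it also applies to
\begin{equation}\label{S}
-\Delta_{S^n}v+\tfrac{n(n-2)}4v=K|v|^{\frac4{n-2}}v,\qquad v\in H^1(S^n).
\end{equation}
Solutions of \eqref{S} satisfy $\int X(K)|v|^{2n/(n-2)}=0$ for all conformal vector fields $X$ \cite{KW,BoE}. It is known that these identities do not capture all obstructions to positive solutions \cite{Bi,CL}. This remains so when the sign is left free.

\begin{cor}\label{CS}
For every $n\ge4$ there is $K\in C^\infty(S^n)$, $K\ge0$, $K\not\equiv0$, such that $\int_{S^n}X(K)=0$ for all conformal vector fields $X$, while $v=0$ is the only solution of \eqref{S}.
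\end{cor}

The mechanism is as follows. The coefficient pushes each half of a solution away from the valley $\{|t|<L\}$. The two forces must be balanced by a tension $P_0$ transmitted across the valley. We prove that the squared $L^2$ norm of $u$ at the edges of the valley is at most $CP_0$, with $C$ independent of $L$ and of the number and size of the bumps of $u$. Since $u$ decays exponentially towards the middle of the valley, this gives $P_0\le Ce^{-L}P_0$.

Section 2 fixes the notation and collects the known facts we need. Section 3 contains the flux argument just described. In Section 4 we estimate positive solutions in the valley, and in Section 5 we complete the proofs.

\section{Functional framework and known facts}

We use the following notation:
\begin{itemize}
\item $\|u\|^2=\int_\Omega(|\nabla u|^2+u^2)$, with scalar product $(\cdot,\cdot)$;
\item $|u|_{\rho,D}$ is the norm in $L^\rho(D)$, and $|u|_\rho=|u|_{\rho,\Omega}$;
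\item $q=p+1$, $q'=q/p$ and $\theta=1-\frac2q=\frac2{q'}-1>0$;
\item given $L\ge3$, we put $s=|t|-L$, $\ V=\{x\in\Omega: s<0\}$ and $\Sigma_j=\{x\in\Omega: j<s<j+1\}$ for $j=0,1,2,\dots$;
\item if $\omega$ is a bounded domain, $\varphi_1>0$ is its first Dirichlet eigenfunction; if $\omega$ is a point, $\varphi_1=1$;
\item $c,C$ are positive constants, which may change from line to line.
\end{itemize}

Let $A=-\Delta_y+1$ in $L^2(\omega)$, with Dirichlet conditions, and $\Lambda=\sqrt A$. The inverse $G$ of $-\Delta+1$ in $L^2(\Omega)$ has norm at most $1$ and is given by
\begin{equation}\label{G}
(GF)(t)=\frac12\int_\R\Lambda^{-1}e^{-|t-t'|\Lambda}F(t')\,dt' .
\end{equation}
For bounded $b$, elliptic regularity shows that every solution of \eqref{P} lies in $H^2(\Omega)\cap L^\infty(\Omega)$. Difference quotients in $t$ then give $u_t\in H^1_0(\Omega)$.

\begin{lemma}\label{LG}
Let $1<\rho<\infty$ and let $F\in L^2(\Omega)\cap L^\rho(\Omega)$ vanish outside $\Sigma_j$. Then
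\[
|GF|_{\rho,\Sigma_2}+|\partial_tGF|_{\rho,\Sigma_2}\le Ce^{-\kappa j}|F|_\rho ,
\]
where $C$ depends only on $\omega$ and $\rho$.
\end{lemma}

\begin{proof}
As an operator in $L^\rho(\omega)$, $e^{-\sigma A}$ has norm at most $Ce^{-\kappa^2\sigma}$. When $\kappa=1$ this holds because the heat semigroup is contractive. For a bounded domain it follows from contractivity if $\sigma\le2$. If $\sigma>2$, one writes $e^{-\sigma A}=e^{-A}e^{-(\sigma-2)A}e^{-A}$ and uses the $L^2$ bound on the middle factor, since $e^{-A}$ maps $L^1(\omega)$ into $L^\infty(\omega)$. By the subordination formula
\[
e^{-\tau\Lambda}=\frac{\tau}{2\sqrt\pi}\int_0^\infty\sigma^{-3/2}e^{-\tau^2/(4\sigma)}e^{-\sigma A}\,d\sigma ,
\]
the norm of $e^{-\tau\Lambda}$ is at most $Ce^{-\kappa\tau}$. The same is then true of $\Lambda^{-1}e^{-\tau\Lambda}=\int_\tau^\infty e^{-\sigma\Lambda}d\sigma$. Hence \eqref{G} gives
\[
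|GF(t)|_{\rho,\omega}+|\partial_tGF(t)|_{\rho,\omega}\le C\int_\R e^{-\kappa|t-t'|}|F(t')|_{\rho,\omega}\,dt'.
\]
The projections of $\Sigma_2$ and $\Sigma_j$ on the $t$ axis have measure $2$ and distance at least $j-3$, so H\"older's inequality concludes the proof.
\end{proof}

The remaining facts of this section are needed only for Proposition \ref{Pex}. Let $\omega$ be a point or a bounded domain, and let $b\in L^\infty(\R)$, $b\ge0$, $b(\pm\infty)=1$. The nonzero critical points of
\[
E(u)=\frac12\|u\|^2-\frac1q\int_\Omega b\,(u^+)^q
\]
are the positive solutions of \eqref{P}. We denote by $E_\infty$ the functional with $b\equiv1$. It has a positive ground state $w$ \cite{L,LTW}, and we put $m=E_\infty(w)$. By the maximum principle, for each $\kappa'<\kappa$,
\begin{equation}\label{w}
c\,\varphi_1(y)e^{-\kappa|t|}\le w(t,y)\le C\varphi_1(y)e^{-\kappa'|t|}.
\end{equation}

\begin{lemma}[splitting lemma, see \cite{L,BC,LTW}]\label{LS}
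Let $E(u_n)\to\ell$ and $E'(u_n)\to0$. Then there are a critical point $u_0$ of $E$, an integer $k\ge0$, nonzero critical points $w_1,\dots,w_k$ of $E_\infty$ and numbers $t_n^i$ with $|t_n^i|\to\infty$ such that, along a subsequence,
\[
\Big\|u_n-u_0-\sum_{i=1}^kw_i(\cdot-t_n^i,\cdot)\Big\|\to0,\qquad \ell=E(u_0)+\sum_{i=1}^kE_\infty(w_i).
\]
\end{lemma}

\section{The flux argument}

In this section $L\ge3$, and $b\in C^1(\R)$ has bounded derivative and satisfies, for some $c_1>0$,
\begin{align}
&0\le b\le1,\qquad t\,b'(t)\ge0\quad\forall t,\qquad b\text{ is constant on }[-1,1],\label{B1}\\
&|b'|\ge c_1e^{-2\kappa s}\,b\quad\text{for }s\ge0,\qquad b\ge c_1\quad\text{for }s\ge2.\label{B2}
\end{align}
All constants depend only on $\omega$, $p$ and $c_1$. In particular, they depend neither on $L$ nor on the solution.

\begin{rem}\label{Rb}
The functions $b_{L,\e}$ satisfy \eqref{B1} and \eqref{B2} with
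\[
c_1=\tfrac12\min\{c_0e^{-4\kappa}\gamma(2),\ \gamma(1)\},
\]
for all $L\ge3$ and $\e\in[0,\frac12]$. Indeed, for $s\ge0$ the first summand in \eqref{b} is at most $\e$, and its derivative in $s$ is at least $\frac\e2c_0e^{-4\kappa}\gamma(2)e^{-2\kappa s}$. To the second summand one applies \eqref{gamma} directly.
\end{rem}

\begin{prop}\label{Pkey}
There is $L_0=L_0(\omega,p,c_1)$ with the following property. If $L\ge L_0$ and $u$ is a solution of \eqref{P} such that
\begin{equation}\label{small}
b\,|u|^{p-1}\le\tfrac16\quad\text{in }V,
\end{equation}
then $u=0$.
\end{prop}

We fix a solution $u$ satisfying \eqref{small} and divide the proof into three lemmas. Set
\begin{equation}\label{flux}
P(t)=\int_\omega\Big[\frac12\big(|\nabla_yu|^2+u^2-u_t^2\big)-\frac bq|u|^q\Big]dy,
\qquad a_j=e^{-2\kappa j}\int_{\Sigma_j}b\,|u|^q .
\end{equation}
The first lemma is the translation identity used in \cite{EL}, written on each half of the cylinder.

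\begin{lemma}\label{L1}
On $[-1,1]$ the function $P$ is equal to a constant $P_0\ge0$, and
\begin{equation}\label{sum}
\sum_{j\ge0}a_j\le CP_0,\qquad 4P_0\le\int_{\{|t|<1\}}(|\nabla u|^2+u^2).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{P} with $\phi(t)u_t$, $\phi\in C_c^\infty(\R)$, and integrating by parts in $t$, we get
\[
\int_\R\phi'P\,dt=\frac1q\int_\Omega\phi\,b'|u|^q .
\]
Thus $P'=-\frac1qb'\int_\omega|u|^q\,dy$. Both $P$ and $P'$ are integrable, so $P(\pm\infty)=0$. By \eqref{B1}, $P$ is constant on $[-1,1]$ and
\[
qP_0=\int_{\{t>0\}}|b'||u|^q=\int_{\{t<0\}}|b'||u|^q .
\]
The first inequality in \eqref{sum} now follows from \eqref{B2}. The second follows by integrating $P$ over $[-1,1]$ and discarding the negative terms.
\end{proof}

Next comes a weighted energy estimate of Agmon type \cite{A}. Let $\zeta=\zeta(t)$ be the Lipschitz function equal to $e^{-s/2}$ for $s\le0$, to $1$ for $0\le s\le2$, and to $(3-s)^+$ for $s\ge2$.

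\begin{lemma}\label{L2}
We have
\begin{equation}\label{agmon}
2e^{L-1}P_0\le\|\zeta u\|^2,\qquad \frac12\|\zeta u\|^2\le CP_0+\int_{\Sigma_2}u^2 .
\end{equation}
\end{lemma}

\begin{proof}
In $V$ we have $|\zeta'|=\zeta/2$, hence $\zeta^2|\nabla u|^2\le2|\nabla(\zeta u)|^2+\frac12\zeta^2u^2$. Moreover $\zeta^2\ge e^{L-1}$ for $|t|<1$. Therefore
\[
e^{L-1}\int_{\{|t|<1\}}(|\nabla u|^2+u^2)\le2\|\zeta u\|^2,
\]
and \eqref{sum} gives the first inequality. Testing \eqref{P} with $\zeta^2u$ and using \eqref{small},
\[
\|\zeta u\|^2=\int_\Omega\zeta^2b|u|^q+\int_\Omega(\zeta')^2u^2
\le\Big(\frac16+\frac14\Big)\int_V\zeta^2u^2+C(a_0+a_1+a_2)+\int_{\Sigma_2}u^2 .
\]
Together with \eqref{sum}, this gives the second inequality.
\end{proof}

The main point is to control the last integral \emph{linearly} by $P_0$, although $P_0$ only measures $|u|^q$ with $q>2$. We cut off the solution at a distance which depends on the size of $u$ at the point considered. This is the device behind the Lions--Peetre description of $L^2$ as a space of means between $L^{q'}$ and $L^q$ \cite{LP}.

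\begin{lemma}\label{L3}
We have
\begin{equation}\label{trace}
\int_{\Sigma_2}u^2\le CP_0+\frac14\int_Vu^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R,[0,1])$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. For every integer $r\ge3$ let $\chi_r(t)=\chi(s-r)$. Writing $F=b|u|^{p-1}u$, we have
\[
(-\Delta+1)(\chi_ru)=\chi_rF+\chi_r''u-2\partial_t(\chi_r'u).
\]
Since $\chi_r=1$ on $V\cup\Sigma_2$, it follows that
\begin{equation}\label{dec}
u=z+g_r+f_r\quad\text{on }\Sigma_2,
\end{equation}
where
\[
z=G(1_VF),\qquad g_r=\sum_{j=0}^rG(1_{\Sigma_j}\chi_rF),\qquad f_r=G(\chi_r''u)-2\partial_tG(\chi_r'u).
\]
The function $z$ does not depend on $r$, and \eqref{small} gives
\begin{equation}\label{z}
9\int_\Omega z^2\le9\int_VF^2\le\frac14\int_Vu^2 .
\end{equation}
Since $0\le b\le1$, we have $|F|_{q',\Sigma_j}^{q'}\le e^{2\kappa j}a_j$. By Lemma \ref{LG},
\[
e^{-\kappa\theta r}|g_r|_{q',\Sigma_2}\le C\sum_{j=0}^re^{-\kappa\theta(r-j)}a_j^{1/q'} .
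\]
As $\theta>0$, Young's inequality for sequences yields
\begin{equation}\label{g}
\sum_{r\ge3}e^{-\kappa\theta q'r}\int_{\Sigma_2}|g_r|^{q'}\le C\sum_{j\ge0}a_j .
\end{equation}
The functions $\chi_r'$ and $\chi_r''$ vanish outside $\Sigma_r$, and $b\ge c_1$ on $\Sigma_r$. So Lemma \ref{LG} gives $|f_r|_{q,\Sigma_2}\le Ce^{-\kappa r}|u|_{q,\Sigma_r}\le Ce^{-\kappa\theta r}a_r^{1/q}$, whence
\begin{equation}\label{f}
\sum_{r\ge3}e^{\kappa\theta qr}\int_{\Sigma_2}|f_r|^q\le C\sum_{r\ge3}a_r .
\end{equation}

Now consider the disjoint sets
\[
D_r=\{x\in\Sigma_2:\ e^{-\kappa(r+1)}<|u(x)|\le e^{-\kappa r}\},\qquad r\ge3 .
\]
On $D_r$ we use \eqref{dec} with the same index $r$. At almost every point, one of $|z|,|g_r|,|f_r|$ is at least $|u|/3$. Since $2-q'=\theta q'$ and $q-2=\theta q$, we obtain
\[
u^2\le9z^2+Ce^{-\kappa\theta q'r}|g_r|^{q'}+Ce^{\kappa\theta qr}|f_r|^q\quad\text{on }D_r .
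\]
On the rest of $\Sigma_2$ either $u=0$ or $|u|>e^{-3\kappa}$, so there $u^2\le Cb|u|^q$. Integrating, summing over $r$ and using \eqref{z}, \eqref{g} and \eqref{f}, we find
\[
\int_{\Sigma_2}u^2\le\frac14\int_Vu^2+C\sum_{j\ge0}a_j ,
\]
and \eqref{trace} follows from \eqref{sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Since $\zeta\ge1$ in $V$, we have $\int_Vu^2\le\|\zeta u\|^2$. Lemmas \ref{L2} and \ref{L3} then give
\[
\frac14\|\zeta u\|^2\le CP_0\le Ce^{-L}\|\zeta u\|^2 .
\]
For large $L$ this forces $\zeta u=0$ and $P_0=0$. The first equality gives $u=0$ where $s<3$. The second, by \eqref{sum} and \eqref{B2}, gives $u=0$ where $s>2$.
\end{proof}

\begin{rem}\label{Rgen}
The upper bound on $p$ has been used only to know that $u\in H^2\cap L^\infty$. The section $\omega$ has entered only through Lemma \ref{LG}. Hence Proposition \ref{Pkey} holds for bounded $H^1_0$ solutions with any $p>1$. It also holds, with $\kappa=1$, when $\omega$ is a closed Riemannian manifold.
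\end{rem}

\section{A priori estimates}

When $\e=0$, condition \eqref{small} is automatic. We now verify it for positive solutions when $\e$ is small. Throughout this section $N\ge2$. We first recall a universal bound, which comes from the blow-up method of \cite{GS,PQS}.

\begin{lemma}\label{LU}
Let $I$ be a bounded open interval, and let $h:I\to[h_0,1]$, $h_0>0$, have Lipschitz constant at most $h_1$. Every bounded solution $v\ge0$ of $-\Delta v+v=h(t)v^p$ in $I\times\omega$, vanishing on $I\times\partial\omega$, satisfies
\[
v(t,y)\le C\,{\rm dist}(t,\partial I)^{-2/(p-1)},
\]
where $C$ depends only on $\omega,p,h_0,h_1$ and the length of $I$.
\end{lemma}

\begin{proof}
Let $d(x)={\rm dist}(t,\partial I)$. If the claim fails, there are coefficients and solutions $v_n$ with $S_n=\sup d\,v_n^{(p-1)/2}\to\infty$. Choose $x_n$ at which $d\,v_n^{(p-1)/2}\ge S_n/2$, and put $\rho_n=v_n(x_n)^{-(p-1)/2}$. Then $\rho_n/d(x_n)\to0$, and $v_n^{(p-1)/2}\le4/\rho_n$ in $\Omega\cap B(x_n,d(x_n)/2)$.

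By interior and boundary estimates, a subsequence of $v_n(x_n+\rho_n\,\cdot)/v_n(x_n)$ converges to a bounded solution $U\ge0$ of $-\Delta U=\bar hU^p$, with $\bar h>0$ constant and $U(0)=1$. It is defined either in $\R^N$, or in a half-space on whose boundary it vanishes. For subcritical $p$ no such solution exists \cite{GS}, \cite[Section 8]{QS}.
\end{proof}

\begin{prop}\label{Pbound}
For every $L\ge3$ there is $M_L$ such that, for all $\e\in(0,\frac12]$, every positive solution of \eqref{P} with $b=b_{L,\e}$ satisfies $u\le M_L$ in $V$.
\end{prop}

\begin{proof}
In this proof constants may depend on $L$, but not on $\e$ or $u$.

On $I=(-L-1,L+1)$ the function $b/\e$ does not depend on $\e$ and takes values in $[\frac12,1]$. Lemma \ref{LU}, applied to $\e^{1/(p-1)}u$, gives $bu^{p-1}\le C$ for $|t|\le L+\frac12$. So $u$, extended by zero outside $\Omega$, satisfies $-\Delta u\le Cu$ weakly in $\{|t|<L+\frac12\}$. The local bound for subsolutions holds with any positive exponent \cite[Theorem 4.1]{HL}, hence
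\begin{equation}\label{sub}
u(x)\le C\Big(\int_{B(x,1/2)}u^{1/3}\Big)^3\qquad\forall x\in V .
\end{equation}
Next, $b\ge c_1$ on $(L+2,L+4)$, so Lemma \ref{LU} also gives
\begin{equation}\label{out}
u(L+3,y)\le C\qquad\forall y\in\omega .
\end{equation}

Suppose that $\omega=\R^{N-1}$, and let $x=(t,y)\in V$. Since $-\Delta u+u\ge0$, the weak Harnack inequality bounds the integral of $u$ over the ball of centre $(L+3,y)$ and radius $2L+4$ by $Cu(L+3,y)$. The claim follows from \eqref{sub}, \eqref{out} and H\"older's inequality.

Suppose that $\omega$ is bounded, and let $u_1(t)=\int_\omega u\varphi_1\,dy$. By \eqref{G}, $u_1$ is the convolution of $e^{-\kappa|t|}$ with a nonnegative function. Hence $u_1(t)\le e^{\kappa|t-L-3|}u_1(L+3)\le C$ for $|t|\le L+1$. By Hopf's lemma $\varphi_1^{-1/2}$ is integrable, so for these $t$
\[
\int_\omega u^{1/3}dy\le u_1(t)^{1/3}\Big(\int_\omega\varphi_1^{-1/2}dy\Big)^{2/3}\le C .
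\]
The claim again follows from \eqref{sub}.
\end{proof}

\section{Proof of the main results and final remarks}

\begin{proof}[Proof of Theorem \ref{TH}]
Let $u\not\equiv0$ be a solution of \eqref{H} with $u,u'\to0$ at infinity, and write $b=b_{L,\e}$. The function
\[
P=\tfrac12|u|^2-\tfrac12|u'|^2-bW(u)
\]
satisfies $P'=-b'W(u)$ and $P(\pm\infty)=0$. Thus $P\ge0$ by \eqref{B1}, which implies
\[
|u'|\le|u|,\qquad bW(u)\le\tfrac12|u|^2 .
\]
By the first inequality $v=|u|$ never vanishes and $|(\log v)'|\le1$. By the second, and by \eqref{B2}, $v\le M_0$ for $s\ge2$, where $M_0$ depends only on $W$ and $c_1$. Hence $v\le M_0e^2$ for $s\ge0$, and $v\le M_0e^{L+2}$ everywhere. From the equation,
\begin{equation}\label{kato}
v''\ge v-b\,|\nabla W(u)| .
\end{equation}

Fix $\delta>0$ such that $|\nabla W(\xi)|\le\min\{\frac34|\xi|,C|\xi|^p\}$ for $|\xi|\le\delta$. Since $b\le\e$ on $[-L,L]$, we can take $\e$ so small, depending on $L$ but not on $u$, that $b|\nabla W(u)|\le\frac34v$ there. If $v<\delta$ whenever $|t|\ge L$, then $v''\ge v/4$ on $\R$, which is impossible. So there is a least $r\ge0$ such that $\max\{v(R),v(-R)\}\ge\delta$, where $R=L+r$. As $b$ is even, we may assume $v(R)\ge\delta$. The constants below do not depend on $L$, $\e$ or $u$.

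On $[R+2,R+3]$ we have $\delta e^{-3}\le v\le M_0$ and $b'\ge c_1^2e^{-2(r+3)}$. Therefore
\begin{equation}\label{low}
P(0)=\int_0^\infty b'W(u)\,dt\ge ce^{-2r}.
\end{equation}

On $(-R,R)$ we have $v''\ge v/4$, so $v\le Ce^{-(R-|t|)/2}$ by comparison. Inserting this in \eqref{kato} we get $v''\ge(1-k)v$ on $(-R,R)$, where
\[
k(t)=\tfrac34\ \text{ for }|t|\le L,\qquad k(t)=\min\big\{\tfrac34,\,Ce^{-(p-1)(R-|t|)/2}\big\}\ \text{ for }L<|t|<R .
\]
Let $\psi$ be the even solution of $\psi''=(1-k)\psi$ with $\psi(0)=1$. Then $\psi(L)=\cosh(L/2)$. On $[0,R]$ the function $\mu=\psi'/\psi$ solves $\mu'=1-k-\mu^2$, $\mu(0)=0$. Hence it takes values in $[0,1]$, and $(1-\mu)'\le k-(1-\mu)$. Consequently
\[
\int_L^R(1-\mu)\,dt\le1+\int_L^Rk\,dt\le C,
\]
and so $\psi(R)\ge ce^{L/2+r}$. By comparison $v\le M_0e^2\,\psi/\psi(R)$ on $[-R,R]$. It follows that
\[
P(0)\le\tfrac12v(0)^2\le Ce^{-L-2r},
\]
which contradicts \eqref{low} when $L$ is large.
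\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
By Remark \ref{Rb}, Proposition \ref{Pkey} applies to $b_{L,\e}$ with $L_0$ independent of $\e$. Since $b_{L,0}=0$ in $V$, part i) follows at once.

Let $N\ge2$, and choose $\e_L\le\frac12$ with $\e_LM_L^{p-1}\le\frac16$. As $b_{L,\e}\le\e$ in $V$, Proposition \ref{Pbound} shows that any positive solution would satisfy \eqref{small}, and so would vanish. For $N=1$, part ii) is Theorem \ref{TH} with $W(\xi)=|\xi|^q/q$, after enlarging $L_0$ if necessary.
\end{proof}

Theorem \ref{T} follows from Proposition \ref{Pmain} with the profile $\gamma_{2\kappa}$ of \eqref{ex}, because $\inf b_{L,\e}=\e/2$.

\begin{proof}[Proof of Corollary \ref{CS}]
Let $k=\frac{n-2}2\ge1$ and $p=\frac{n+2}{n-2}$. Write the last coordinate on $S^n$ as $x_{n+1}=\tanh\tau$. Away from the poles the round metric is $(\cosh\tau)^{-2}(d\tau^2+g_{S^{n-1}})$.

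Take the profile $\gamma_a$ with $a=2/k\le2$, and define $K=b_{L,0}(k\tau)$. This function vanishes near the equator. Near each pole it is a smooth function of $e^{-2|\tau|}=\frac{1-|x_{n+1}|}{1+|x_{n+1}|}$. So $K$ is smooth on $S^n$, and it is even.

The conformal vector fields are spanned by the Killing fields and the gradients $\nabla x_i$. For the former, $\int X(K)=0$ because they are divergence free. For the latter, $\int\nabla x_i\cdot\nabla K=n\int x_iK=0$ because $K$ is even.

A solution $v$ of \eqref{S} is of class $C^2$, by \cite{BK} and elliptic regularity. Put $t=k\tau$ and $u=k^{-2/(p-1)}(\cosh\tau)^{-k}v$. By conformal invariance, $u$ is a bounded $H^1$ solution of
\[
-\Delta u+u=b_{L,0}(t)|u|^{p-1}u\quad\text{on }\R\times\omega,
\]
where $\omega$ is the $(n-1)$-sphere of radius $k$. For large $L$, Proposition \ref{Pkey} and Remark \ref{Rgen} give $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pex}]
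We follow the scheme of \cite{BLi}. Assume that there is no positive solution. By Lemma \ref{LS}, $E$ then has Palais--Smale sequences only at integer multiples of $m$. The same holds for its restriction to the Nehari manifold
\[
\mathcal N=\{u\ne0:\ E'(u)[u]=0\}.
\]
Since $\inf_{\mathcal N}E>0$, Ekeland's principle gives $\inf_{\mathcal N}E\ge m$.

Let $B(u)=\int_\Omega{\rm sign}(t)|u|^q$. We claim that
\begin{equation}\label{m0}
m_0:=\inf\{E(u):\ u\in\mathcal N,\ B(u)=0\}>m .
\end{equation}
Otherwise Ekeland's principle gives a Palais--Smale sequence $(u_n)$ at level $m$ with $B(u_n)\to0$. By Lemma \ref{LS}, a subsequence consists of a single bump $w_1$ escaping to infinity. Then $|B(u_n)|\to|w_1|_q^q>0$, a contradiction.

Put $w_\pm=w(\cdot\mp R,\cdot)$, $M=\|w\|^2=|w|_q^q$ and
\[
\eta_R=(w_+,w_-)=\int_\Omega w_+^pw_-=\int_\Omega w_-^pw_+ .
\]
By \eqref{w}, $\eta_R\to0$ as $R\to\infty$, and $\eta_R\ge ce^{-2\kappa R}$. The function $\sigma(t)=e^{2\kappa|t|}(1-b(t))^+$ is bounded and tends to $0$ at infinity. Moreover $e^{2\kappa|t|}w^q$ is integrable, by \eqref{w} with $q\kappa'>2\kappa$. Dominated convergence gives
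\begin{equation}\label{cost}
\int_\Omega(1-b)^+w_\pm^q\le e^{-2\kappa R}\int_\Omega\sigma(t\pm R)\,e^{2\kappa|t|}w^q=o(\eta_R).
\end{equation}

For $\alpha\in[0,1]$ let $\beta=1-\alpha$ and $u_\alpha=\alpha w_++\beta w_-$. For $X,Y\ge0$, convexity of the $p$-th power gives
\[
(X+Y)^q=X(X+Y)^p+Y(X+Y)^p\ge X^q+Y^q+p\,(X^pY+XY^p).
\]
Combining this with \eqref{cost} we obtain, uniformly in $\alpha$,
\begin{equation}\label{Q}
Q(u_\alpha):=\frac{\|u_\alpha\|^2}{(\int_\Omega bu_\alpha^q)^{2/q}}
\le\frac{\alpha^2+\beta^2}{(\alpha^q+\beta^q)^{2/q}}\;M^\theta\Big[1+\frac{\eta_R}M\big(\Theta(\alpha)+o(1)\big)\Big],
\end{equation}
where
\[
\Theta(\alpha)=\frac{2\alpha\beta}{\alpha^2+\beta^2}-\frac{2p}q\,\frac{\alpha^p\beta+\alpha\beta^p}{\alpha^q+\beta^q}.
\]
The first factor on the right of \eqref{Q} is at most $2^\theta$, with equality only at $\alpha=\frac12$. There $\Theta(\frac12)=1-\frac{2p}q<0$. Hence $\max_\alpha Q(u_\alpha)<(2M)^\theta$ for large $R$.

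The projection of $u_\alpha$ on $\mathcal N$ has energy $\frac\theta2Q(u_\alpha)^{1/\theta}$, and $m=\frac\theta2M$. So for large $R$ these projections form a path in $\mathcal N$ on which $E<2m$. At its endpoints $E<m_0$, by \eqref{Q} and \eqref{m0}, and $B$ has opposite signs. Every path in $\mathcal N$ with these endpoints meets $\{B=0\}$. The mountain pass level therefore lies in $[m_0,2m)$, and it carries a Palais--Smale sequence. This is a contradiction.
\end{proof}

\begin{rem}
The proof of Proposition \ref{Pkey} is unchanged for vector valued $u$. Hence, for the coefficients of Proposition \ref{Pmain} i), problem \eqref{P} has no nontrivial complex valued solution either.
\end{rem}

\begin{rem}
If $\inf b>0$ and $N\ge2$, we exclude only positive solutions. Proposition \ref{Pkey} shows that a sign changing solution for $b_{L,\e}$, if there is one, must exceed $(6\e)^{-1/(p-1)}$ in modulus somewhere in the valley. We do not know an analogue of Proposition \ref{Pbound} for such solutions.
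\end{rem}

\begin{rem}\label{Ropen}
Our argument needs a valley which separates $\Omega$. A bounded valley can separate a cylinder with bounded section, but it cannot split $\R^N$, $N\ge2$, into two unbounded parts. This agrees with \cite{BL}, where existence in $\R^N$ is proved for exponential rates which, by Proposition \ref{Pmain}, allow nonexistence on the line. To our knowledge, it remains open whether in $\R^N$, $N\ge2$, a solution exists for every positive $b$ with $b(x)\to1$ as $|x|\to\infty$.
\end{rem}

\section*{Appendix}

The table lists the main symbols and the places where they are introduced.

\begin{center}
\begin{tabular}{c|c||c|c}
$\omega,\ \kappa$ & after \eqref{P} & $G,\ \Lambda$ & \eqref{G}\\ \hline
$\gamma,\ c_0$ & \eqref{gamma} & $E,\ w,\ m$ & before \eqref{w}\\ \hline
$\gamma_a$ & \eqref{ex} & $c_1$ & \eqref{B2}\\ \hline
$b_{L,\e}$ & \eqref{b} & $P,\ a_j$ & \eqref{flux}\\ \hline
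$q,\ q',\ \theta$ & Section 2 & $P_0$ & Lemma \ref{L1}\\ \hline
$s,\ V,\ \Sigma_j$ & Section 2 & $\zeta$ & before Lemma \ref{L2}
\end{tabular}
\end{center}

\end{document}
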